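# A short proof of Uhlenbeck compactness and rectifiability for Yang–Mills flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Waldron's compactness theorem for sequences of Yang–Mills flows in dimension $n\ge4$, including rectifiability of the singular set. The proof uses neither Preiss's theorem, nor any other rectifiability theorem, nor Uhlenbeck's gauge-fixing theorem. It also shows that rectifiability needs no hypothesis on the dissipation.

## 1. Introduction

### Statements

Let $M$ be a Riemannian manifold without boundary, not necessarily complete, of dimension $n\ge4$. Put $k=n-4$. Let $E\to M$ be a vector bundle with compact structure group $G\subset O(q)$. Connections and bundle maps respect $G$, and matrices carry the Hilbert–Schmidt norm.

Fix $0<\tau<\infty$, and let $A_i$ be smooth solutions of the Yang–Mills flow $\partial_tA=-D_A^*F_A$ on $M\times[0,\tau)$. Write $\mu^i_t=|F_i(t)|^2dV$, and assume
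$$\sup_{i,\ 0\le t<\tau}\mu^i_t(U)<\infty\qquad\text{for every }U\Subset M.\tag{1.1}$$

Fix a smooth cutoff $\varphi$ supported in $[0,1]$ and equal to $1$ on $[0,\frac12]$. Let $\rho_1(x)=\min\{\frac12\operatorname{inj}(M,x),\frac12\sqrt\tau,1\}$. As in [W], define
$$\Phi_i(R,x,t)=\int\gamma\,\chi^2\,d\mu^i_t,\qquad \gamma=\frac{e^{-d(x,\cdot)^2/4R^2}}{(4\pi)^{n/2}R^{k}},\qquad \chi=\varphi\Big(\frac{d(x,\cdot)}{\rho_1(x)}\Big),$$
$$\Sigma=\Big\{x\in M:\ \liminf_{R\searrow0}\,\liminf_{i\to\infty}\Phi_i(R,x,\tau-R^2)\ge\epsilon_0\Big\}.$$

**Theorem A.** *For every $\epsilon_0>0$, the set $\Sigma$ is closed and has locally finite $\mathcal H^{k}$-measure. It is $k$-rectifiable: countably many $k$-dimensional Lipschitz submanifolds cover $\mathcal H^k$-almost all of it.*

**Theorem B.** *There is $\epsilon(n)>0$ such that the following holds for $0<\epsilon_0\le\epsilon(n)$. After passing to a subsequence, with $\Sigma$ defined by that subsequence, there are a smooth connection $A_\infty$ on a bundle $E_\infty\to M\setminus\Sigma$, an exhaustion $U_1\Subset U_2\Subset\cdots$ of $M\setminus\Sigma$ by open sets, and time-independent bundle isomorphisms $u_i:E|_{U_i}\to E_\infty|_{U_i}$ such that:*

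1. *For every sequence $t_i\nearrow\tau$, we have $u_i(A_i(t_i))\to A_\infty$ in $C^\infty_{loc}(M\setminus\Sigma)$.*
2. *If $\int_0^\tau\!\int_{U_m}|D^*F_i|^2\to0$ for each $m$, then $A_\infty$ is Yang–Mills, and $u_i(A_i)$ converges to the constant solution $A_\infty$ in $C^\infty_{loc}((M\setminus\Sigma)\times(0,\tau))$.*

These contain Theorems 1.1 and 1.3 of Waldron [W]. The infinite-time statement [W, Corollary 1.4] is deduced at the end. We do not treat the separate bubbling statement [W, Theorem 1.6], which is credited there to earlier work.

### Previous results

Compactness for Yang–Mills connections is due to Uhlenbeck [U] and Nakajima [N]. Tian [T], following Lin's work on harmonic maps [L], proved rectifiability of the blow-up set using the Besicovitch–Federer structure theorem. Hong and Tian [HT] treated the flow along suitable times tending to infinity. Casey, Chan and Hong [CCH] recently extended that method to arbitrary such sequences of times on compact manifolds.

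The general theorems are Waldron's. Finiteness of $\mathcal H^k(\Sigma)$ was obtained independently by Afuni [A]. Waldron proves rectifiability under the additional hypothesis
$$\lim_{\sigma\nearrow\tau}\liminf_{i\to\infty}\int_\sigma^\tau\!\!\int_U|D^*F_i|^2=0\qquad(U\Subset M).\tag{1.2}$$
He shows that a defect measure has a Gaussian density, converts this to an ordinary density by a Laplace-transform argument, and applies Preiss's theorem [P]. His limit connection is built from Zorn's lemma, Coulomb gauges and an inductive patching procedure.

Other approaches to such problems also rest on substantial rectifiability theorems. The generalized-varifold method [AS] uses Allard's theorem and a first-variation bound, which a flow supplies only at almost every time. For harmonic map flow, Fu, Wang, Wu and Zhang [FWWZ] prove rectifiability of every time slice of the singular set using Naber–Valtorta theory. The preprint [Z] states a time-slice result for Yang–Mills flow on $\mathbb R^n$. Its Lemma 4.1, however, decomposes Lebesgue measure over the $4$-planes through a point without the necessary radial weight, so we do not regard that argument as complete.

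### What is new

Theorem A removes hypothesis (1.2), the smallness of $\epsilon_0$, and the choice of a subsequence. The main contribution is its proof, which has three steps.

* We let $i\to\infty$ first and $t\nearrow\tau$ afterwards. The limiting dissipation is then a finite measure on $U\times[0,\tau)$, so its mass near $\tau$ is automatically small (§2).
* At almost every point of $\Sigma$, the Gaussian integrals of a blow-up are maximal on its support. One Hessian computation shows that the blow-up is a plane (§3).
* One application of the maximal inequality produces Lipschitz graphs (§4).

No $\epsilon$-regularity or defect measure enters Theorem A. For Theorem B we use radial gauges and glue them all at once by a single formula.

Several ideas are borrowed. Blowing up at Lebesgue points of the density comes from [L, T], and Gaussian second moments come from [P]. Proposition 4 is a form of the Marstrand–Mattila criterion; see [M, Chapter 16], [DL, Chapter 5], and the recent variant in [Pi, §6]. Our proof of it is a compactness version of their projection argument. Maximal functions of projected measures are familiar in quantitative rectifiability, for example in [D]. Lemmas 1, 5 and 6 are known, and we prove them so that no part of the argument is delegated.

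### Tools

We use the theorems of Helly, Egorov and Arzelà–Ascoli, differentiation of Radon measures, the maximum principle, and the following three textbook estimates. The first two follow from the Vitali covering lemma [M, Chapters 2 and 6]. In them, $\lambda$ is a finite Borel measure.

**(D)** If $\limsup_{r\to0}r^{-k}\lambda(B_r(x))\ge\delta>0$ for all $x\in S\subset\mathbb R^n$, then $\mathcal H^k(S)\le C_n\lambda(S)/\delta$.

**(HL)** On $\mathbb R^k$, the set $\{p:\sup_{r>0} r^{-k}\lambda(B_r(p))>L\}$ has Lebesgue measure at most $C_k\lambda(\mathbb R^k)/L$.

**(MV)** Suppose $v\ge0$ satisfies $(\partial_t-\Delta)v\le\Lambda r^{-2}v$ on $B_r(y)\times[t-r^2,t]$, where the metric is within a factor $2$ of Euclidean in normal coordinates. Then $v(y,t)\le C(n,\Lambda)\,r^{-n-2}\iint v$, the integral being over this cylinder [Mo].

Convergence of measures always means convergence against compactly supported continuous functions.

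## 2. Monotonicity and limit measures

For a solution of the flow, write $W=D^*F$. For a compactly supported function $f$ and vector field $X$,
$$\frac d{dt}\int f|F|^2=-2\int f|W|^2+2\int\langle W,\iota_{\nabla f}F\rangle,\tag{2.1}$$
$$\int\langle W,\iota_XF\rangle=\int\Big(\sum_{a,b}\nabla_aX_b\,\langle\iota_aF,\iota_bF\rangle-\tfrac12|F|^2\operatorname{div}X\Big).\tag{2.2}$$
The first identity follows from $\partial_tF=-DW$ and $D^*(fF)=fW-\iota_{\nabla f}F$. The second follows by expanding $\int\langle F,D\iota_XF\rangle$ with the Bianchi identity. Our convention is $\sum_a|\iota_aF|^2=2|F|^2$.

**Localization.** Fix a small coordinate ball $U$ with compact closure $K$. Choose a small $\rho$ with $0<\rho\le\inf_K\rho_1$, so that the $2\rho$-neighbourhood of $K$ is precompact in the chart. For each $x\in K$, replacing $\rho_1(x)$ by $\rho$ changes $\Phi_i$ by $O(R^{-k}e^{-\rho^2/16R^2})$, uniformly in $i$ and $t$. This does not affect limits as $R\to0$, so we make the replacement.

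By (1.1), the functions $\Phi_i(\cdot,\cdot,t)$ are then locally equicontinuous on $(0,\infty)\times K$. Constants $C$ may depend on these choices, on $\tau$ and on (1.1), but never on $i$.

**Lemma 1** (monotonicity; Hamilton [H], Chen–Shen [CS]). *For $x\in K$ and $0<T\le\tau+1$, the function*
$$R\longmapsto e^{CR}\big(1+\Phi_i(R,x,T-R^2)\big)$$
*is nondecreasing on the interval of $R>0$ where $0\le T-R^2<\tau$.*

*Proof.* Put $t=T-R^2$, $r=d(x,\cdot)$ and $Y=\nabla r^2/4R^2$. Then
$$\nabla\gamma=-\gamma Y,\qquad\partial_t\gamma=\Big(\frac k{2R^2}-|Y|^2\Big)\gamma,\qquad\nabla Y=\frac{g+O(r^2)}{2R^2}.$$
Apply (2.1) with $f=\chi^2\gamma$. The time dependence of $\gamma$ adds the term $\int\chi^2\partial_t\gamma\,|F|^2$, which we eliminate using (2.2) with $X=\chi^2\gamma Y$. With $J=W+\iota_YF$, the result is
$$\frac{d\Phi_i}{dt}=\int\gamma\Big(-2\chi^2|J|^2+4\chi\langle J,\iota_{\nabla\chi}F\rangle-\langle\nabla\chi^2,Y\rangle|F|^2+O\Big(\frac{r^2}{R^2}\Big)\chi^2|F|^2\Big).$$
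The first two terms in the bracket sum to at most $2|\nabla\chi|^2|F|^2$. On the support of $\nabla\chi$ we have $r\ge\rho/2$, so $\gamma(1+|Y|)\le C$ there. Finally, $\gamma r^2/R^2$ is at most $\gamma/R$ where $r^2\le R$, and at most $C$ where $R<r^2\le\rho^2$.

Hence $d\Phi_i/dt\le C(1+\Phi_i/R)$. Since $dt/dR=-2R$, this gives $d\Phi_i/dR\ge-C(1+\Phi_i)$. ∎

Taking $T=t+r^2$ and comparing $R=r$ with $R=\sqrt T$ gives
$$\mu^i_t(B_r(x))\le Cr^k\qquad(x\in K,\ \ r\le2\rho,\ \ \tau/2\le t<\tau).\tag{2.3}$$
(For $r\ge\rho/2$ this is just (1.1).) Lemma 1 also shows that
$$\Theta(x,T)=\lim_{R\searrow0}\liminf_{i\to\infty}\Phi_i(R,x,T-R^2)$$
exists for $0<T\le\tau$. Moreover, $1+\Theta(\cdot,T)$ is the infimum over $R$ of the continuous functions $e^{CR}(1+\liminf_i\Phi_i(R,\cdot,T-R^2))$. Thus $\Theta:=\Theta(\cdot,\tau)$ is locally bounded and upper semicontinuous. In particular, **$\Sigma=\{\Theta\ge\epsilon_0\}$ is closed.**

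**The subsequence.** Taking $f=\zeta^2$ in (2.1), for a cutoff $\zeta$, gives
$$\frac d{dt}\int\zeta^2|F_i|^2\le-\int\zeta^2|W_i|^2+4\int|\nabla\zeta|^2|F_i|^2 .$$
So $\int_0^\tau\!\int\zeta^2|W_i|^2$ is bounded independently of $i$. By (2.1) again, for each $f\in C^1_c(M)$ the functions $t\mapsto\int f\,d\mu^i_t$ have uniformly bounded variation on $[0,\tau)$. Helly's theorem, applied to a countable dense family of $f$, and weak compactness of measures now give a subsequence such that:

* $\mu^i_t\to\mu_t$ for every $t\in[0,\tau)$, and $\mu:=\lim_{t\nearrow\tau}\mu_t$ exists;
* $|W_i|^2\,dV\,dt\to\omega$ on $M\times[0,\tau)$, and $\omega(B\times[0,\tau))<\infty$ for every compact $B$.

Passing to a subsequence can only enlarge $\Sigma$, and the remaining assertions of Theorem A pass to subsets. We therefore work with this subsequence from now on. The limit $\Phi=\lim_i\Phi_i$ now exists, so further subsequences change neither $\Theta$ nor $\Sigma$. The measures $\mu_t$ and $\mu$ inherit (2.3).

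Let $f\in C_c^1(M)$ have support $B$. Integrate (2.1) over $[t,t']$, apply Cauchy–Schwarz, and let first $i\to\infty$ and then $t'\nearrow\tau$. This gives
$$\Big|\int f\,d\mu-\int f\,d\mu_t\Big|\le2\|f\|_\infty\,w+2\|\nabla f\|_\infty\sqrt{(\tau-t)\,m\,w},\tag{2.4}$$
where $w=\omega(B\times[t,\tau))$ and $m=\sup_{i,\,s\ge t}\mu^i_s(B)$.

## 3. Blow-ups are flat

We work in the chart, where Euclidean and Riemannian distances are comparable. For a measure $\lambda$, put $\lambda_{x,r}(S)=r^{-k}\lambda(x+rS)$. A *blow-up* of $\mu$ at $x\in U$ is a limit $\nu=\lim\mu_{x,r_j}$ with $r_j\to0$. By (2.3), blow-ups exist and satisfy
$$\nu(B_R(z))\le CR^k\qquad(z\in\mathbb R^n,\ R>0).\tag{3.1}$$
For such a measure define
$$\Psi(z,R)=(4\pi)^{-n/2}R^{-k}\int e^{-|y-z|^2/4R^2}\,d\nu(y).$$

For $\mathcal H^k$-almost every $x\in U$,
$$\omega\big(B_r(x)\times[\tau-r^2,\tau)\big)=o(r^k)\qquad(r\to0).\tag{3.2}$$
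To see this, apply (D) to the measure $S\mapsto\omega((S\cap U)\times[\sigma,\tau))$. The set where the upper limit of $r^{-k}\omega(B_r(x)\times[\tau-r^2,\tau))$ exceeds $\delta$ has $\mathcal H^k$-measure at most $C\omega(U\times[\sigma,\tau))/\delta$. This bound tends to $0$ as $\sigma\nearrow\tau$.

**Lemma 2.** *Let $x\in U$ satisfy (3.2), and change coordinates linearly so that $g(x)$ is Euclidean. Let $\nu=\lim\mu_{x,r_j}$ be a blow-up. Then, for all $R>0$ and all convergent sequences $z_j\to z$,*
$$\limsup_j\Theta(x+r_jz_j)\ \le\ \Psi(z,R)\ \le\ \Theta(x)\ =\ \Psi(0,R).$$

*Proof.* Put $t_j=\tau-r_j^2R^2$. For $f\in C^1_c(\mathbb R^n)$, apply (2.4) to $f((\cdot-x)/r_j)$ at time $t_j$. Here $w=o(r_j^k)$ and $m=O(r_j^k)$, so the right side is $o(r_j^k)$. Hence $(\mu_{t_j})_{x,r_j}\to\nu$ as well.

The rescaled weights converge locally uniformly to the Euclidean Gaussian, and their tails contribute uniformly little by (2.3). Therefore
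$$\Phi(r_jR,\ x+r_jz_j,\ \tau-r_j^2R^2)\to\Psi(z,R).$$
Taking $z_j=0$ gives the equality. Lemma 1 gives the first inequality, and shows that $\Psi(z,R)$ is nondecreasing in $R$. By (3.1), $|\nabla_z\Psi|\le C/R$, so $\Psi(z,R)\to\Theta(x)$ as $R\to\infty$. This gives the second inequality. ∎

**Finite measure.** Let $x\in\Sigma\cap U$ satisfy (3.2), and put $d=\limsup_{r\to0}r^{-k}\mu(B_r(x))$. Any blow-up at $x$ satisfies $\nu(B_R(0))\le dR^k$ for all $R$. Hence $\epsilon_0\le\Psi(0,1)\le Cd$. By (D),
$$\mathcal H^k(S)\le C\mu(S)/\epsilon_0\qquad\text{for all }S\subset\Sigma\cap U.\tag{3.3}$$
So **$\Sigma$ has locally finite $\mathcal H^k$-measure.** If $k=0$, this completes Theorem A. Assume $k\ge1$ until the end of §4.

**Flatness.** By differentiation of measures and (3.3), $\mathcal H^k$-almost every $x\in\Sigma\cap U$ satisfies both (3.2) and
$$\int_{B_r(x)}|\Theta-\Theta(x)|\,d\mu=o(r^k).\tag{3.4}$$
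Let $\nu=\lim\mu_{x,r_j}$ be a blow-up at such a point, and let $z\in\operatorname{spt}\nu$. Each ball about $z$ has $\mu_{x,r_j}$-measure bounded away from zero for large $j$. So (3.4) provides points $z_j\to z$ with $\Theta(x+r_jz_j)\to\Theta(x)$. By Lemma 2, $\Psi(z,R)=\Theta(x)$ for all $R$. The next lemma therefore applies with $\theta=\Theta(x)$.

**Lemma 3.** *Let $\nu$ satisfy (3.1), and let $\theta>0$. Suppose that $\Psi(z,R)\le\theta$ for all $z$ and $R$, with equality whenever $z\in\{0\}\cup\operatorname{spt}\nu$. Then $\nu=16\pi^2\theta\,\mathcal H^k|_V$ for a $k$-dimensional subspace $V$.*

*Proof.* The function $h_R(\xi)=\Psi(R\xi,R)/\theta$ attains its maximum value $1$ at $\xi=0$. By (3.1), its third derivatives are bounded independently of $R$. In terms of the probability measure $dp_R=\theta^{-1}(4\pi)^{-n/2}e^{-|y|^2/4}\,d\nu_{0,R}$,
$$Q_R:=-2\nabla^2h_R(0)=I-\tfrac12\int y\otimes y\,dp_R .$$
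Differentiating $\Psi(0,R)=\theta$ in $R$ gives $\int|y|^2dp_R=2k$. Thus
$$0\le Q_R\le I,\qquad\operatorname{tr}Q_R=n-k.$$
Let $Q$ be a subsequential limit of $Q_R$ as $R\to\infty$. It has the same two properties, so its rank is at least $n-k$.

If $z\in\operatorname{spt}\nu$, then $h_R(z/R)=h_R(0)$, and Taylor's formula gives $\langle Q_Rz,z\rangle\le C|z|^3/R$. Hence $Qz=0$. So $\operatorname{spt}\nu$ lies in a $k$-dimensional subspace $V$.

On $V$, the function $16\pi^2\Psi(\cdot,R)$ is the convolution of $\nu$ with the heat kernel of $V$ at time $R^2$. Letting $R\to0$ gives $\nu\le16\pi^2\theta\,\mathcal H^k|_V$. Since $\Psi(0,1)=\theta$, these two measures give the same integral to the positive function $e^{-|y|^2/4}$. They are therefore equal. ∎

We now undo the linear change of coordinates, whose distortion is bounded on $K$. We have shown that there is $a>0$ such that, at $\mathcal H^k$-almost every $x\in\Sigma\cap U$, every blow-up of $\mu$ belongs to
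$$\mathcal F=\{c\,\mathcal H^k|_V:\ c\ge a,\ \ V\subset\mathbb R^n\text{ a $k$-dimensional subspace}\}.$$

## 4. Flat blow-ups give Lipschitz graphs

At this stage the plane $V$ might depend on the sequence of scales. The maximal inequality will prevent it from turning vertical.

**Proposition 4.** *Let $\mu$ be a finite Borel measure on $\mathbb R^n$ with $\mu(B_r(x))\le Cr^k$ for all $x$ and $r$. Let $S$ be a Borel set at each point of which every blow-up of $\mu$ belongs to $\mathcal F$. Then countably many Lipschitz $k$-graphs cover $\mathcal H^k$-almost all of $S$.*

*Proof.* By (D), $\mu$-null subsets of $S$ are $\mathcal H^k$-null. Choose a countable union of Lipschitz graphs covering the largest possible $\mu$-measure of $S$, and let $S'$ be the uncovered part. Suppose that $\mu(S')>0$. To reach a contradiction, it suffices to find a Lipschitz graph meeting $S'$ in positive $\mathcal H^k$-measure.

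**Step 1: uniformity.** The measures satisfying the given growth bound form a compact metrizable space, in which those belonging to $\mathcal F$ form a closed set. The distance from $\mu_{x,r}$ to this set is continuous in $(x,r)$, and tends to $0$ with $r$ for each $x\in S$. By Egorov's theorem, the convergence is uniform on a compact set $Z\subset S'$ with $\mu(Z)>0$. Thus:

> **(a)** If $x_j\in Z$ and $r_j\to0$, then a subsequence of $\mu_{x_j,r_j}$ converges to some $c\,\mathcal H^k|_V\in\mathcal F$.

In particular, there is $c_0>0$ with $\mu(B_r(x))\ge c_0r^k$ for all $x\in Z$ and all sufficiently small $r$, uniformly in $x$. Along the subsequence in (a) we also have:

> **(b)** If $\mu(B_{Rr_j}(x_j)\setminus Z)=o(r_j^k)$ for every $R$, then $(Z-x_j)/r_j\to V$.

This convergence of sets means two things. First, every point of $V$ is a limit of points of $(Z-x_j)/r_j$. This holds because balls centred on $V$ have positive limiting mass, while the mass off $Z$ disappears. Second, every subsequential limit of points of $(Z-x_j)/r_j$ lies in $V$. This follows from the lower bound $c_0r^k$.

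**Step 2: the maximal inequality.** Translate so that $0\in Z$ is a $\mu$-density point of $Z$. By (a) and (b), there are $s_j\to0$ and a $k$-plane $P$ with $Z/s_j\to P$. Put
$$\mu_j=\mu_{0,s_j},\qquad Z_j=(Z/s_j)\cap\overline B_2 .$$
Then $\mu_j(B_2\setminus Z_j)\to0$, and
$$\sup_{x\in Z_j}\operatorname{dist}(x,P)\to0,\qquad\sup_{p\in P\cap B_1}\operatorname{dist}(p,Z_j)\to0.\tag{4.1}$$

Let $\pi$ be the orthogonal projection onto $P$. Apply (HL) to the images under $\pi$ of $\mu_j|_{B_2}$ and $\mu_j|_{B_2\setminus Z_j}$. The masses of the former are bounded, and those of the latter tend to $0$. We obtain $L<\infty$, numbers $\eta_j\to0$, and sets $P_j\subset P\cap B_1$ of positive $\mathcal H^k$-measure such that, for all $p\in P_j$ and $r>0$,
$$\mu_j\big(B_2\cap\pi^{-1}B_r(p)\big)\le Lr^k,\qquad\mu_j\big((B_2\setminus Z_j)\cap\pi^{-1}B_r(p)\big)\le\eta_jr^k.\tag{4.2}$$

> **Claim.** Suppose that, along a subsequence, $p_j\in P_j$, $x_j\in Z_j$, $0<r_j\to0$ and $|\pi x_j-p_j|\le r_j$. Then along a further subsequence $(Z_j-x_j)/r_j\to V$, where $V$ is a $k$-plane and $\pi:V\to P$ is bijective.

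By (4.1), $|x_j|\le1+o(1)$. So for each $R$, the ball $B_{Rr_j}(x_j)$ eventually lies in $B_2\cap\pi^{-1}B_{(R+1)r_j}(p_j)$. By (a), we may assume that
$$(\mu_j)_{x_j,r_j}=\mu_{s_jx_j,\,s_jr_j}\to c\,\mathcal H^k|_V.$$
The second bound in (4.2) and (b) give the convergence of sets. The first bound, with $r=2r_j$, gives
$$c\,\mathcal H^k\{v\in V:|\pi v|<1\}\le2^kL.$$
The left side would be infinite if $\pi|_V$ had a kernel. This proves the Claim.

**Step 3: $P_j\subset\pi(Z_j)$ for large $j$.** Otherwise, along a subsequence, there are $p_j\in P_j$ with $r_j:=\operatorname{dist}(p_j,\pi Z_j)>0$. Choose $x_j\in Z_j$ attaining this distance. By (4.1), $r_j\to0$, so the Claim applies.

Since $\pi V=P$, we may assume that $(p_j-\pi x_j)/r_j\to\pi v$ for some $v\in V$. Write $v=\lim(y_j-x_j)/r_j$ with $y_j\in Z_j$. Then $|\pi y_j-p_j|=o(r_j)$, contradicting the definition of $r_j$.

**Step 4: for large $j$, all $x,y\in\Gamma_j:=Z_j\cap\pi^{-1}P_j$ satisfy $|x-y|\le j\,|\pi x-\pi y|$.** Otherwise, along a subsequence, there are $x_j,y_j\in\Gamma_j$ with
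$$r_j:=|x_j-y_j|>j\,|\pi x_j-\pi y_j|.$$
Then $|\pi x_j-\pi y_j|\le4/j$, so $r_j\to0$ by (4.1). Apply the Claim with $p_j=\pi x_j$. A subsequence of $(y_j-x_j)/r_j$ converges to a unit vector in $V\cap\ker\pi$, which is impossible.

Fix a large $j$. By Steps 3 and 4, $\Gamma_j$ is the graph of a Lipschitz map $P_j\to P^\perp$, which extends to a Lipschitz map on $P$. We have $s_j\Gamma_j\subset S'$ and $\mathcal H^k(\Gamma_j)\ge\mathcal H^k(P_j)>0$. This is the required contradiction. ∎

Apply Proposition 4 to $\mu|_U$ and to $\Sigma\cap U$ minus a Borel $\mathcal H^k$-null set containing the exceptional points of §3. Countably many balls $U$ cover $M$, so **$\Sigma$ is rectifiable.** This proves Theorem A. ∎

## 5. Convergence modulo gauge

We keep the subsequence of §2. The next lemma is the usual $\epsilon$-regularity theorem [S, CS], proved by Schoen's point-selection argument.

**Lemma 5.** *There is $\epsilon=\epsilon(n)>0$ with the following property. If $0<T\le\tau$ and $\Theta(x,T)<\epsilon$, then there are a neighbourhood $O$ of $(x,T)$ and an index $i_0$ such that each $|\nabla^mF_i|$ is bounded on $O\cap\{t<\tau\}$, uniformly in $i\ge i_0$.*

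*Proof.* Localize with $x\in U$, and fix $R$ with $e^{CR}(1+\Phi(R,x,T-R^2))<1+\epsilon$. For $(y,t)$ near $(x,T)$ with $t<\tau$, and for small $r$, Lemma 1 gives
$$1+\Phi_i(r,y,t)\le e^{CR'}\big(1+\Phi_i(R',y,T-R^2)\big),\qquad R'=\sqrt{R^2+r^2+t-T}.$$
By equicontinuity, there are a small $\delta>0$ and an index $i_0$ such that the right side is less than $1+\epsilon$ whenever $i\ge i_0$, $r\le\delta$, $d(x,y)\le2\delta$ and $|t-T|\le2\delta^2$. In this range,
$$\mu^i_t(B_r(y))\le C_n\epsilon\,r^k.\tag{5.1}$$

Fix $i\ge i_0$ and a point $(x',t')$ with $d(x,x')\le\delta$, $|t'-T|\le\delta^2$ and $t'<\tau$. Put
$$\ell(y,t)=\delta-\max\{d(x',y),\sqrt{t'-t}\},$$
and let $(y,t)$ maximize $\ell^2|F_i|$ on the compact set $\{t\le t',\ \ell\ge0\}$.

Suppose that the maximum exceeds $4$. Then $r:=|F_i(y,t)|^{-1/2}<\ell(y,t)/2$, so $|F_i|\le4r^{-2}$ on $B_r(y)\times[t-r^2,t]$. Since $\delta$ is small, on this cylinder the Weitzenböck formula gives
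$$(\partial_t-\Delta)|F_i|^2\le C_n(|F_i|+|\mathrm{Rm}|)\,|F_i|^2\le C_nr^{-2}|F_i|^2.$$
Now (MV) and (5.1) yield $r^{-4}\le C_n\epsilon\,r^{-4}$, which is false for small $\epsilon(n)$. Hence the maximum is at most $4$, and $|F_i(x',t')|\le4\delta^{-2}$.

The higher derivatives follow by Bernstein's argument. Put $e_m=|\nabla^mF|^2$, and recall that
$$(\partial_t-\Delta)\nabla^mF=\sum_{l=0}^m\big(\nabla^lF*\nabla^{m-l}F+\nabla^l\mathrm{Rm}*\nabla^{m-l}F\big).$$
If $e_0,\dots,e_{m-1}$ are bounded on a cylinder, then on that cylinder
$$(\partial_t-\Delta)e_{m-1}\le-2e_m+C,\qquad(\partial_t-\Delta)e_m\le-2e_{m+1}+C(1+e_m).$$
Let $\zeta$ be a cutoff vanishing near the parabolic boundary. For large $\Lambda$ we get $(\partial_t-\Delta)(\zeta^2e_m+\Lambda e_{m-1})\le C$, so the maximum principle bounds $\zeta^2e_m$. Induct on $m$, using nested cylinders that all contain one fixed smaller cylinder. ∎

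The next lemma is the smooth case of Uhlenbeck's compactness theorem. We glue by averaging and projecting, a device familiar from Cheeger–Gromov compactness.

**Lemma 6.** *Let $A_i$ be connections on $E$ over a Riemannian manifold $\Omega$. Suppose that $\limsup_i\sup_B|\nabla^mF_{A_i}|<\infty$ for every $m$ and every compact $B\subset\Omega$. Then, along a subsequence, there are a bundle $E_\infty\to\Omega$ with a smooth connection $A_\infty$, an exhaustion $U_1\Subset U_2\Subset\cdots$ of $\Omega$, and isomorphisms $u_i:E|_{U_i}\to E_\infty|_{U_i}$ such that $u_i(A_i)\to A_\infty$ in $C^\infty_{loc}(\Omega)$.*

*Proof.* Take a locally finite cover by coordinate balls $B_\alpha\Subset\Omega$, with a subordinate partition of unity $\zeta_\alpha$. Trivialize $E|_{B_\alpha}$ by $A_i$-parallel transport along rays from the centre. The connection form $a=a^i_\alpha$ then satisfies
$$a_b(x)=\int_0^1\sum_c s\,x^cF_{cb}(sx)\,ds.$$
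So $\|a\|_{C^m}\le C\|F\|_{C^m}$. In turn, $\|F\|_{C^m}$ is bounded in terms of the covariant derivatives of $F$ and, if $m\ge1$, of $\|a\|_{C^{m-1}}$. By induction, the $a^i_\alpha$ are bounded in every $C^m$. So are the $G$-valued transition functions, because
$$dg^i_{\alpha\beta}=g^i_{\alpha\beta}\,a^i_\beta-a^i_\alpha\, g^i_{\alpha\beta}.$$

Along a subsequence, $a^i_\alpha\to a_\alpha$ and $g^i_{\alpha\beta}\to g_{\alpha\beta}$ in $C^\infty_{loc}$. The cocycle and compatibility relations pass to the limit, so the limits define $E_\infty$ and $A_\infty$.

Let $\Pi$ be the nearest-point projection onto $G$ from a tubular neighbourhood in the space of $q\times q$ matrices. It is smooth and commutes with left and right multiplication by $G$. On $B_\alpha$, set
$$h^i_\alpha=\Pi\Big(\sum_\beta\zeta_\beta\;g_{\alpha\beta}\,g^i_{\beta\alpha}\Big).$$
The cocycle relations give $h^i_\alpha=g_{\alpha\beta}\,h^i_\beta\,g^i_{\beta\alpha}$. So the $h^i_\alpha$ represent a single bundle isomorphism $u_i$ wherever they are defined.

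The sum inside $\Pi$ tends to the identity in $C^\infty_{loc}(B_\alpha)$. Hence $u_i$ is defined on any given compact set for large $i$, and $u_i(A_i)\to A_\infty$ in $C^\infty_{loc}$. Finally, fix any exhaustion and pass to a subsequence for which $u_i$ is defined on $U_i$. ∎

*Proof of Theorem B.* Let $\epsilon(n)$ be as in Lemma 5, put $\Omega=M\setminus\Sigma$, and fix $\tau_i\nearrow\tau$. By Lemma 5 with $T=\tau$, Lemma 6 applies to the connections $A_i(\tau_i)$ on $\Omega$. It provides $E_\infty$, $A_\infty$, $U_i$ and $u_i$. The connections $\tilde A_i(t)=u_i(A_i(t))$ solve the flow, and $\tilde A_i(\tau_i)\to A_\infty$.

Fix a coordinate ball $B\Subset\Omega$, and trivialize $E_\infty$ near $\overline B$. We use the following observation.

> **(∗)** If all covariant derivatives of $F_i$ are bounded on $B\times[\sigma,\tau)$, uniformly for large $i$, then so are all space-time derivatives of $\tilde A_i$.

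Indeed, $\|\partial_t\tilde A_i\|_{C^m(B)}=\|D^*F_{\tilde A_i}\|_{C^m(B)}$ is bounded in terms of the covariant derivatives of $F_i$ and, if $m\ge1$, of $\|\tilde A_i\|_{C^{m-1}(B)}$. Integrating from time $\tau_i$ then bounds $\|\tilde A_i\|_{C^m(B)}$. Induction bounds all spatial derivatives, and the equation bounds the rest.

(1) By Lemma 5, (∗) applies for some $\sigma<\tau$. Hence
$$\|\tilde A_i(t_i)-\tilde A_i(\tau_i)\|_{C^m(B)}\le C_m|t_i-\tau_i|\to0 .$$

(2) The hypothesis implies that $\omega=0$ on $\Omega\times[0,\tau)$. By (2.4), $\mu_t=\mu$ on $\Omega$ for every $t$. By Lemma 5, $\mu\le C\,dV$ near each point of $\Omega$. So for $x\in\Omega$ and $0<T\le\tau$ we have $\Phi(R,x,T-R^2)=O(R^4)$, and hence $\Theta(x,T)=0$.

Lemma 5 and the compactness of $\overline B\times[\sigma,\tau]$ now show that (∗) applies for every $\sigma>0$. On $B\times[\sigma,\tau)$, the sequence $\partial_t\tilde A_i$ is bounded in every $C^m$ and tends to $0$ in $L^2$. By Arzelà–Ascoli, it tends to $0$ in every $C^m$. Integrating from $\tau_i$ gives $\tilde A_i\to A_\infty$ smoothly on $B\times[\sigma,\tau)$. Finally, $D^*F_{A_\infty}=-\lim\partial_t\tilde A_i=0$. ∎

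**Corollary** ([W, Corollary 1.4]). *Let $A(t)$ be a smooth solution on $M\times[0,\infty)$, with $M$ compact, and let $t_i\nearrow\infty$. Along a subsequence, there are a closed $k$-rectifiable set $\Sigma$, a Yang–Mills connection $A_\infty$ on a bundle over $M\setminus\Sigma$, and bundle maps $u_i$ such that $u_i(A(t_i+t))\to A_\infty$ in $C^\infty_{loc}((M\setminus\Sigma)\times\mathbb R)$.*

*Proof.* By (2.1) with $f=1$, we have $\int_0^\infty\!\int_M|W|^2<\infty$. So the dissipation of $A_i(t)=A(t_i+t)$ tends to zero on every bounded time interval. Apply Theorems A and B with $\tau=1$. By (2.1), $\mu^i_t\to\mu$ for every $t\in\mathbb R$. The proof of part (2) therefore applies, with the same $u_i$, on every interval $[-L,L)$ with $L\ge1$. ∎
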